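\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp operator moduli of continuity]{Sharp operator moduli of continuity and the entropy of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a modulus of continuity. We construct a function $f:\R\to\R$ with $|f(x)-f(y)|\leq\omega(|x-y|)$ such that
$$\sup_{\|A-B\|\leq\delta}\|f(A)-f(B)\|\geq c\,\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt,\quad\delta>0,$$
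where $A,B$ are self-adjoint and $c>0$ is an absolute constant. Hence the upper estimate of Aleksandrov and Peller is sharp for every $\omega$, and the best operator H\"older constant has order $(1-\alpha)^{-1}$.

If the spectrum is confined to an arbitrary closed subset of the line or of the plane, then the best commutator estimate is determined, up to absolute constants, by a weighted entropy of that set.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R\to\R$ be a continuous function. Its operator modulus of continuity is
\begin{equation}\label{Eqn=Modulus}
\Omega_f(\delta)=\sup\{\|f(A)-f(B)\|:\ \|A-B\|\leq\delta\},\quad\delta>0,
\end{equation}
where $A$ and $B$ run over bounded self-adjoint operators. Let $\omega$ be a modulus of continuity. For $F\subset\C$, let $\Lambda_\omega(F)$ be the set of all $f:F\to\R$ with $|f(z)-f(w)|\leq\omega(|z-w|)$. We ask how large \eqref{Eqn=Modulus} can be for $f\in\Lambda_\omega(\R)$, and how the answer depends on the spectra of the operators.

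For $\omega(t)=t$ the question goes back to Krein \cite{Krein}. Farforovskaya \cite{Far} found that a Lipschitz function need not be operator Lipschitz, that is, $\Omega_f(\delta)/\delta$ may be unbounded. McIntosh \cite{McIntosh} and Kato \cite{Kato} showed that the absolute value is such a function, and Davies \cite{Davies} studied its logarithmic growth on matrices. Peller \cite{Peller85} gave a necessary condition and a sufficient condition in terms of the Besov classes $B^1_{1,1}$ and $B^1_{\infty,1}$.

General moduli were treated by Farforovskaya and Nikolskaya \cite{FN} and by Aleksandrov and Peller \cite{AP1}. The latter authors proved that every $f\in\Lambda_\omega(\R)$ satisfies
\begin{equation}\label{Eqn=AP}
\Omega_f(\delta)\leq C\omega_*(\delta),\qquad \omega_*(\delta)=\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt.
\end{equation}
Thus H\"older functions of order $\alpha<1$ are operator H\"older with constant $O((1-\alpha)^{-1})$, and bounded Lipschitz functions have $\Omega_f(\delta)=O(\delta\log\frac2\delta)$ for $\delta\leq1$. The estimate \eqref{Eqn=AP} was extended to normal operators in \cite{APPS} and to commuting tuples in \cite{NP}.

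Aleksandrov and Peller took up the problem of whether \eqref{Eqn=AP} is sharp in \cite{AP2}. They constructed a bounded Lipschitz function with $\Omega_f(\delta)\geq c\delta(\log\frac2\delta)^{1/2}$, which bounds the H\"older constant from below by $c(1-\alpha)^{-1/2}$. They also proved a second upper estimate, in terms of the metric entropy of the spectrum. For commutators with a normal operator they obtained the larger H\"older constant $O((1-\alpha)^{-2})$, see \cite{AP3}. To our knowledge these gaps have not been closed since. Our first result closes them.

\begin{thm}\label{final theorem}
There are absolute constants $c,C>0$ with the following properties. For every modulus of continuity $\omega$ there exists $f\in\Lambda_\omega(\R)$ such that
$$\Omega_f(\delta)\geq c\,\omega_*(\delta),\quad\delta>0.$$
For every $f\in\Lambda_\omega(\C)$, every bounded normal operator $N$ and every contraction $X$ with $\|[N,X]\|\leq\delta$, we have
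$$\|[f(N),X]\|\leq C\omega_*(\delta).$$
\end{thm}

The value $\omega_*=\infty$ is allowed. Both H\"older constants therefore have order $(1-\alpha)^{-1}$ (Corollary \ref{Cor=Holder}). We also show that the Dini condition on $f'$ is the exact smoothness threshold in Krein's problem (Corollary \ref{Cor=Dini}), and that the higher order version of \eqref{Eqn=AP} is sharp (Theorem \ref{Thm=Higher}).

Theorem \ref{final theorem} comes from a two-sided estimate for double operator integrals which holds on every finite spectrum. For a finitely supported probability measure $\mu$ on $\C$ and $n\in\Z$ put
\begin{equation}\label{Eqn=hn}
h_n(\mu)=\int\log\frac{\mu(B(z,2^{n+1}))}{\mu(B(z,2^n))}\,d\mu(z),
\end{equation}
where $B(z,r)$ is the open disc. This is the entropy which $\mu$ carries at the scale $2^n$. For a finite set $E\subset\C$ put
$$\En_\omega(E)=\sup_\mu\sum_{n\in\Z}\frac{\omega(2^n)}{2^n}\,h_n(\mu),$$
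the supremum being over all probability measures on $E$.

\begin{thm}\label{doi bound}
For every modulus of continuity $\omega$ and every finite set $E\subset\C$, we have
$$c\,\En_\omega(E)\leq\sup_{f\in\Lambda_\omega(E)}\|T_f^E\|\leq C\,\En_\omega(E),$$
with absolute constants $c,C>0$. Here $T_f^E$ is the Schur multiplier \eqref{Eqn=DOI}.
\end{thm}

This determines the best commutator estimate on every closed subset of the plane (Theorem \ref{Thm=Closed}). In particular, the entropy bound for Lipschitz functions is attained on every spectrum (Corollary \ref{Cor=Entropy}).

Our starting point is the transference of Caspers, Sukochev and Zanin \cite{CSZ}, which refines that of \cite{CPSZ}. It identifies $T_f^E$ with a single Calder\'on--Zygmund operator, whose symbol is evaluated on the chords of the graph of $f$. For the upper estimate we localize the resulting weak type inequality, both in scale and in the size of the atoms of $\mu$.

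The same picture points to the extremal functions. As in Ornstein's non-inequality \cite{Ornstein}, the chords should change direction at every scale. At Lebesgue-typical points of a Lipschitz graph, orthogonality limits the total change over $n$ scales to $O(\sqrt n)$. On a Cantor set there is no such limit. We show that every spectrum contains a Cantor set carrying a fixed fraction of its weighted entropy, and we construct $f$ there.

\section{Preliminaries}

\subsection{General notation}
The symbols $\lesssim$, $\gtrsim$ and $\approx$ hide absolute constants. For a matrix $V$ with singular values $s_1\geq s_2\geq\cdots$ we write $\|V\|_1=\sum_ks_k$ and $\|V\|_{1,\infty}=\max_kks_k$. A set is $\delta$-separated if its distinct points are at distance at least $\delta$. Squares are half-open and have sides parallel to the axes.

A modulus of continuity is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. We put $a_n=2^{-n}\omega(2^n)$. This sequence is nonincreasing, and
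\begin{equation}\label{Eqn=Subadd}
\omega(t)\leq\omega(2^n)+a_nt,\quad t\geq0.
\end{equation}
Splitting the integral in \eqref{Eqn=AP} into dyadic pieces gives
\begin{equation}\label{Eqn=Star}
2^{m-1}\sum_{n\geq m}a_n\leq\omega_*(2^m)\leq2^m\sum_{n\geq m}a_n.
\end{equation}
Since $\omega_*(\delta)=\int_1^\infty\omega(s\delta)s^{-2}ds$, the function $\omega_*$ is nondecreasing and $\omega_*\geq\omega$.

If $E$ is finite, $f\in\Lambda_\omega(E)$ and $\min f=0$, then
\begin{equation}\label{Eqn=Extension}
z\mapsto\max\Big\{0,\ \max_{w\in E}\big(f(w)-\omega(|z-w|)\big)\Big\}
\end{equation}
extends $f$ to an element of $\Lambda_\omega(\C)$. The extension vanishes when $\dist(z,E)\geq\diam E$. A sum of disjointly supported elements of $\Lambda_\omega$ lies in $2\Lambda_\omega$, because any two points meet at most two of the supports.

\subsection{Entropy}
Let $E$ be a finite set with at least two points. Define $m=m(E)\in\Z$ by requiring the least distance in $E$ to lie in $[2^m,2^{m+1})$. For a measure $\mu$ on $E$ write $\mu_z=\mu(\{z\})$. If $\mu$ is a probability measure, then $h_n(\mu)=0$ for $n<m$ and for $2^n>\diam E$, and
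\begin{equation}\label{Eqn=Telescope}
\sum_{n<k}h_n(\mu)=\int\log\frac{\mu(B(z,2^k))}{\mu_z}\,d\mu(z),\quad k\in\Z.
\end{equation}
Moreover,
\begin{equation}\label{Eqn=EntropyBounds}
0\leq h_n(\mu)\leq\log81,\qquad \En_\omega(E)\geq a_m\log2.
\end{equation}
For the first estimate, tile $\C$ by squares $Q$ of side $2^{n-1}$. On $Q$ the quotient in \eqref{Eqn=hn} is at most $\mu(9Q)/\mu(Q)$. Its integral is thus at most $81$, and Jensen's inequality applies. For the second, take the uniform measure on a closest pair of points.

\subsection{Double operator integrals}
Let $E\subset\C$ be finite and let $f:E\to\R$. Put $f^{[1]}(z,w)=\frac{f(z)-f(w)}{z-w}$ for $z\neq w$, and $f^{[1]}(z,z)=0$. Define
\begin{equation}\label{Eqn=DOI}
T_f^E(V)=\big(f^{[1]}(z,w)V_{zw}\big)_{z,w\in E},\quad V\in B(\ell_2(E)).
\end{equation}
The norm $\|T_f^E\|$ is taken on $B(\ell_2(E))$. A Schur multiplier has the same norm on the trace class, and this is also its completely bounded norm \cite[Theorem 5.1]{Pisier}. So for every normal operator $N$ with spectrum in $E$ and every bounded $X$,
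\begin{equation}\label{Eqn=Commutator}
\|[f(N),X]\|\leq\|T_f^E\|\,\|[N,X]\|.
\end{equation}
For a positive measure $\mu$ on $E$ consider the matrix
$$L_{f,\mu}=\big(\mu_z^{1/2}f^{[1]}(z,w)\mu_w^{1/2}\big)_{z,w\in E}.$$
With suprema over probability measures, we have
\begin{equation}\label{Eqn=Loewner}
\sup_\mu\|L_{f,\mu}\|_1\leq\|T_f^E\|\leq2\sup_\mu\|L_{f,\mu}\|_1.
\end{equation}
Indeed, $L_{f,\mu}$ is the image under $T_f^E$ of a rank one projection. Conversely, for unit vectors $\xi,\zeta$ take $\mu=\frac12(|\xi|^2+|\zeta|^2)$. Then $T_f^E(\xi\zeta^*)=D_1L_{f,\mu}D_2$ with diagonal matrices $D_1,D_2$ of norm at most $\sqrt2$.

\subsection{Transference}
Identify $\C\times\R$ with $\R^3$. For $t\in\R^3$ let $U_t$ be the diagonal unitary with entries $e^{i\langle t,(z,f(z))\rangle}$, $z\in E$. In the function $t\mapsto U_tVU_t^*$, the entry $V_{zw}$ sits at the frequency $(z-w,f(z)-f(w))$. A Fourier multiplier with symbol $g$ therefore acts on $V$ as the Schur multiplier with symbol
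\begin{equation}\label{Eqn=Transfer}
g(z-w,f(z)-f(w)).
\end{equation}
If $f$ is $1$-Lipschitz, these frequencies lie in the cone $|t_3|\leq|t_1+it_2|$. On this cone, $t_3/(t_1+it_2)$ agrees with a function which is homogeneous and smooth off the origin. In \cite{CSZ} this observation is combined with Parcet's theorem \cite{Parcet} and a weak type de Leeuw theorem. We need the following consequence.

\begin{thm}[\cite{CSZ}]\label{Thm=Weak}
If $E\subset\C$ is finite and $f:E\to\R$ is $1$-Lipschitz, then $\|T_f^E(V)\|_{1,\infty}\lesssim\|V\|_1$ for every matrix $V$.
\end{thm}

This is \cite[Theorem 1.2]{CSZ} with $d=2$, since $f^{[1]}=f_1-if_2$ in the notation used there. The second instance of \eqref{Eqn=Transfer} which we use goes back to \cite{BDM}.

\begin{lem}\label{Lem=BDM}
For every $r>0$ there is a Schur multiplier on $B(\ell_2(E))$ of norm $\lesssim r^{-1}$ whose symbol equals $(z-w)^{-1}$ whenever $|z-w|\geq r$.
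\end{lem}
\begin{proof}
By scaling, let $r=1$. Choose $\varphi\in C_c^\infty(\C\setminus\{0\})$ with $\sum_{n\geq0}\varphi(2^{-n}z)=1$ for $|z|\geq1$, and put $\psi(z)=\varphi(z)/z$. The function $\sum_{n\geq0}2^{-n}\psi(2^{-n}z)$ equals $1/z$ for $|z|\geq1$. It has the form $\int k(t)e^{i\langle t,z\rangle}dt$ with $k\in L_1(\R^2)$. The map $V\mapsto\int k(t)U_{(t,0)}VU_{(t,0)}^*\,dt$ is the required multiplier.
\end{proof}

\section{An entropy estimate for double operator integrals}

This section contains the upper estimate in Theorem \ref{doi bound}. We treat Lipschitz functions first, then bounded Lipschitz functions, and finally split $f\in\Lambda_\omega(E)$ into pieces of the second kind.

\begin{lem}\label{Lem=Entropy}
If $f:E\to\R$ is $1$-Lipschitz and $\mu$ is a positive measure on $E$, then
$$\|L_{f,\mu}\|_1\lesssim\int\log\frac{e\mu(E)}{\mu_z}\,d\mu(z).$$
\end{lem}
\begin{proof}
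By homogeneity, let $\mu(E)=1$. For $k\geq0$ put
$$E_k=\{z:\ 2^k\leq\log(e/\mu_z)<2^{k+1}\},\qquad m_k=\mu(E_k).$$
The set $E_k$ has at most $\exp(2^{k+1})$ points. Let $L_{kl}$ be the block of $L_{f,\mu}$ with rows in $E_k$ and columns in $E_l$. It is the image under $T_f^E$ of a rank one matrix of norm $(m_km_l)^{1/2}$. A matrix of rank $\rho\geq1$ satisfies $\|\cdot\|_1\leq(1+\log\rho)\|\cdot\|_{1,\infty}$. Hence Theorem \ref{Thm=Weak} gives
$$\|L_{kl}\|_1\lesssim2^{\min(k,l)}(m_km_l)^{1/2}\leq2^{-|k-l|/2}(2^km_k+2^lm_l).$$
Summing over $k$ and $l$, we obtain $\|L_{f,\mu}\|_1\lesssim\sum_k2^km_k$, as required.
\end{proof}

\begin{lem}\label{Lem=Local}
Let $f:E\to\R$ be $1$-Lipschitz with $|f|\leq2^k$. For every probability measure $\mu$ on $E$ we have
$$\|L_{f,\mu}\|_1\lesssim1+\sum_{n<k}h_n(\mu).$$
\end{lem}
\begin{proof}
Put $r=2^k$ and tile $\C$ by squares of side $r/3$. Write $Q\sim Q'$ if the closures of the squares $Q,Q'$ meet. Let $P_Q$ be the projection onto $\ell_2(E\cap Q)$.

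If $Q\sim Q'$, then $Q\cup Q'\subset B(z,r)$ for every $z\in Q\cup Q'$. Apply Lemma \ref{Lem=Entropy} to the restriction of $\mu$ to $Q\cup Q'$. Each point lies in $Q\cup Q'$ for at most $18$ ordered pairs, so
$$\sum_{Q\sim Q'}\|P_QL_{f,\mu}P_{Q'}\|_1\lesssim\int\log\frac{e\mu(B(z,r))}{\mu_z}\,d\mu(z)\stackrel{\eqref{Eqn=Telescope}}{=}1+\sum_{n<k}h_n(\mu).$$

On the remaining entries we have $|z-w|\geq r/3$. The projection onto these entries has norm at most $10$, since it is the identity minus nine contractions of the form $V\mapsto\sum_QP_QVP_{Q+u}$. The Schur multiplier with symbol $f(z)-f(w)$ has norm at most $2r$. By Lemma \ref{Lem=BDM}, the remaining part of $L_{f,\mu}$ has trace norm $\lesssim1$.
\end{proof}

The splitting in the next proof is an elementary case of $K$-divisibility \cite{BK}.

\begin{proof}[Proof of the upper estimate in Theorem \ref{doi bound}]
For a singleton all terms vanish, so let $E$ have at least two points. Let $f\in\Lambda_\omega(E)$ and $m=m(E)$. Fix $M$ with $2^M>\diam E$. Put $g_m=f$, let $g_M$ be the constant $\min f$, and put
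$$g_n(z)=\min_{w\in E}\big(f(w)+a_n|z-w|\big),\quad m<n<M.$$
By \eqref{Eqn=Subadd}, for $m\leq n\leq M$ the function $g_n$ is $2a_n$-Lipschitz on $E$ and $|f-g_n|\leq\omega(2^n)$.

Put $n_0=m$. Let $n_{i+1}$ be the least $n<M$ with $a_n\leq a_{n_i}/2$. If there is no such $n$, put $n_{i+1}=M$ and stop. The function $u_i=g_{n_i}-g_{n_{i+1}}$ is $4a_{n_i}$-Lipschitz, and
$$|u_i|\leq2\omega(2^{n_{i+1}})\leq2a_{n_i}2^{n_{i+1}}.$$
Since $f-\sum_iu_i$ is constant, Lemma \ref{Lem=Local} yields
$$\|L_{f,\mu}\|_1\lesssim\sum_ia_{n_i}\Big(1+\sum_{n<n_{i+1}}h_n(\mu)\Big)$$
for every probability measure $\mu$. If $n_j\leq n<n_{j+1}$, then $\sum_{i\geq j}a_{n_i}\leq2a_{n_j}\leq4a_n$. The right hand side is therefore at most $2a_m+4\sum_na_nh_n(\mu)$. It remains to use \eqref{Eqn=EntropyBounds} and \eqref{Eqn=Loewner}.
\end{proof}

\section{Proof of the lower estimate in Theorem \ref{doi bound}}

We first treat spectra which have the shape of a Cantor set, and then find such a set inside an arbitrary spectrum. Let $\eta=2^{1-q}\leq\frac18$, where the integer $q$ is an absolute constant to be fixed in Lemma \ref{Lem=Signs}.

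Split a finite set $E\subset\C$ into two nonempty parts. Split again each part with more than one point, and continue until only singletons are left. The sets which get split are called \emph{nodes}, and the two parts of a node $v$ are denoted by $v^-$ and $v^+$. We call this a \emph{Cantor tree} on $E$ if each node carries an integer $n(v)$ such that, with $r_v=2^{n(v)}$,
\begin{equation}\label{Eqn=Tree}
\diam v^\pm\leq\eta r_v,\qquad \tfrac12r_v\leq|z-w|\leq3r_v\quad(z\in v^+,\ w\in v^-).
\end{equation}
If $u\subsetneq v$ are nodes, then \eqref{Eqn=Tree} gives $r_u\leq2\eta r_v$. In particular $n(u)<n(v)$. By considering the smallest node which contains $z$ and $w$, we also get
\begin{equation}\label{Eqn=Outside}
|z-w|\geq\frac{r_u}{4\eta},\quad z\in u,\ w\in E\setminus u.
\end{equation}

The entropy of one splitting is measured by
$$\phi(s,t)=s\log\Big(1+\frac ts\Big)+t\log\Big(1+\frac st\Big)=\int_0^t\int_{-s}^0\frac{dy\,dx}{x-y},$$
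with $\phi(s,t)=0$ if $st=0$. This function is homogeneous of degree $1$. Let $\Hi$ be the Hilbert transform, that is, the unitary operator on $L_2(\R)$ with kernel $\frac1{\pi(x-y)}$. In the next lemma a Haar function detects balanced splittings. Its Hilbert transform detects unbalanced ones, much as the Hilbert matrix does in the classical estimate for triangular truncation.

\begin{lem}\label{Lem=Haar}
Let $I^-=[x_0-s,x_0)$ and $I^+=[x_0,x_0+t)$, where $s,t>0$. Put
$$\gamma=\frac{st}{s+t},\qquad\xi=\gamma^{1/2}\Big(\frac1t\chi_{I^+}-\frac1s\chi_{I^-}\Big).$$
Let $K$ be the integral operator with kernel $\chi_{I^+\times I^-}+\chi_{I^-\times I^+}$. Then
\begin{gather}
|\langle K\xi,\xi\rangle|+|\langle K\xi,\Hi\xi\rangle|\geq\frac1{2\pi}\phi(s,t),\label{Eqn=HaarMain}\\
\|\xi\|_{L_1}\big(\|\xi\|_{L_1}+\|\Hi\xi\|_{L_1}\big)\lesssim\phi(s,t).\label{Eqn=HaarError}
\end{gather}
\end{lem}
\begin{proof}
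Let $x_0=0$ and write $\phi=\phi(s,t)$. We have $K\xi=\gamma^{1/2}(\chi_{I^-}-\chi_{I^+})$. Since $\Hi$ is real and antisymmetric and $\langle\Hi\chi_{I^-},\chi_{I^+}\rangle=\phi/\pi$, it follows that
$$\langle K\xi,\xi\rangle=-2\gamma,\qquad\langle K\xi,\Hi\xi\rangle=\frac{t-s}{t+s}\cdot\frac\phi\pi.$$
If $|t-s|\geq\frac12(s+t)$, the second quantity gives \eqref{Eqn=HaarMain}. Otherwise $2\gamma\geq\frac38(s+t)\geq\frac38\phi$.

The function $\theta(x)=\log|\frac x{x-1}|-\frac1x\chi_{\{|x|>1\}}$ is integrable, and
$$\pi\gamma^{-1/2}(\Hi\xi)(x)=\frac1t\theta\Big(\frac xt\Big)+\frac1s\theta\Big(-\frac xs\Big)+\frac1x\big(\chi_{\{|x|>t\}}-\chi_{\{|x|>s\}}\big).$$
As $\|\xi\|_{L_1}=2\gamma^{1/2}$, the left hand side of \eqref{Eqn=HaarError} is $\lesssim\gamma(1+|\log(t/s)|)$. The inequality $\log(1+x)\geq\frac x{1+x}$ gives $2\gamma\leq\phi$, and $\gamma\leq\min(s,t)$ gives $\gamma|\log(t/s)|\leq\phi$.
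\end{proof}

\begin{lem}\label{Lem=Signs}
The following holds if $q$ is large enough. Suppose we are given a Cantor tree on $E$, a probability measure $\nu$ with support $E$, and numbers $b_v\geq0$. Then there are signs $\epsilon_v$ such that $f=\sum_v\epsilon_vb_vr_v\chi_{v^+}$ satisfies
$$\|T_f^E\|\geq\frac1{40}\sum_vb_v\,\phi(\nu(v^-),\nu(v^+)).$$
\end{lem}
\begin{proof}
Represent each point $z\in E$ by a subinterval of $[0,1)$ of length $\nu_z$. Arrange these so that every node becomes an interval, with $v^-$ to the left of $v^+$. A function on $E\times E$ becomes a step function on $\R^2$ which vanishes off $[0,1)^2$. The integral operator on $L_2(\R)$ with kernel $f^{[1]}$ has the same nonzero singular values as $L_{f,\nu}$. Let $\xi_v$ and $K_v$ be given by Lemma \ref{Lem=Haar} for the intervals $v^\pm$, and write $\phi_v=\phi(\nu(v^-),\nu(v^+))$. The $\xi_v$ form a Haar system, so both $(\xi_v)$ and $(\Hi\xi_v)$ are orthonormal.

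Let $L_v$ be the operator with kernel $(r_v\chi_{v^+})^{[1]}$. This kernel is symmetric. It equals $r_v/(z-w)$ for $z\in v^+$, $w\notin v^+$, and it vanishes unless exactly one variable lies in $v^+$. Fix $z_0\in v^+$, $w_0\in v^-$ and put $c_v=r_v/(z_0-w_0)$. By \eqref{Eqn=Tree}, $|c_v|\geq\frac13$ and
$$\Big|\frac{r_v}{z-w}-c_v\Big|\leq8\eta,\quad z\in v^+,\ w\in v^-.$$
By \eqref{Eqn=Outside}, $r_v/|z-w|\leq4\eta$ for $z\in v^+$, $w\notin v$. So the kernel of $L_v-c_vK_v$ is bounded by $8\eta$ everywhere. Lemma \ref{Lem=Haar} now gives
$$|\langle L_v\xi_v,\xi_v\rangle|+|\langle L_v\xi_v,\Hi\xi_v\rangle|\geq\Big(\frac1{6\pi}-C\eta\Big)\phi_v$$
with an absolute constant $C$. We fix $q$ so that the right hand side is at least $\phi_v/20$.

Let the $\epsilon_v$ be independent random signs and put $L=\sum_v\epsilon_vb_vL_v$. By orthonormality,
$$2\|L\|_1\geq\sum_v\big(|\langle L\xi_v,\xi_v\rangle|+|\langle L\xi_v,\Hi\xi_v\rangle|\big).$$
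Since $\mathbb E(\epsilon_vL)=b_vL_v$, the term indexed by $v$ has expectation at least $b_v\phi_v/20$. Hence $\|L\|_1\geq\frac1{40}\sum_vb_v\phi_v$ for some choice of signs, and \eqref{Eqn=Loewner} finishes the proof.
\end{proof}

The next lemma is a weighted planar relative of the metric Ramsey theorem \cite{BLMN} and of the ultrametric skeleton theorem \cite{MN}. We prove it directly.

\begin{lem}\label{Lem=Prune}
Let $\mu$ be a probability measure on a finite set $E\subset\C$, and let $\beta_n\geq0$, $n\in\Z$. There are a probability measure $\nu$ on $E$ and a Cantor tree on its support such that
$$\sum_v\beta_{n(v)}\,\phi(\nu(v^-),\nu(v^+))\gtrsim\sum_n\beta_nh_n(\mu).$$
\end{lem}
\begin{proof}
Denote the sum on the right by $S$, and assume $S>0$.

{\bf Step 1.} We choose the scales. Put $p=q+3$. Some residue class modulo $p$ contributes at least $S/p$ to $S$. List integers of this class as $n_j=n_0+pj$, $0\leq j\leq J$, where $n_0<m(E)$ and $2^{n_J}>\diam E$.

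Let $\D_0$ be a grid of squares of side $2^{n_0-q}$. Each of them contains at most one point of $E$. For $0\leq j\leq J$, form $\D_{j+1}$ by grouping the squares of $\D_j$ into $2^p\times2^p$ blocks, with the offset chosen uniformly and independently among the $2^{2p}$ possibilities. The squares of $\D_j$ have diameter less than $\eta2^{n_j}$.

{\bf Step 2.} We choose the splittings. Call an unordered pair $\{Q,Q'\}\subset\D_j$ \emph{admissible} if $2^{n_j}\leq|z-w|<2^{n_j+1}$ for some $z\in Q$, $w\in Q'$. In that case
\begin{equation}\label{Eqn=Admissible}
\tfrac12\cdot2^{n_j}\leq|z-w|\leq3\cdot2^{n_j}\quad\text{for all }z\in Q,\ w\in Q'.
\end{equation}
If $z\in Q\in\D_j$ and $\mu(Q)>0$, then $Q\subset B(z,2^{n_j})$. Therefore
$$\log\frac{\mu(B(z,2^{n_j+1}))}{\mu(B(z,2^{n_j}))}\leq\log\Big(1+\sum_{Q'}\frac{\mu(Q')}{\mu(Q)}\Big)\leq\sum_{Q'}\log\Big(1+\frac{\mu(Q')}{\mu(Q)}\Big),$$
where $Q'$ runs over the admissible partners of $Q$. Integrating, we see that $h_{n_j}(\mu)$ is at most the sum of $\phi(\mu(Q),\mu(Q'))$ over the admissible pairs in $\D_j$.

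The squares of an admissible pair differ by at most $2^{q+1}$ grid steps in each coordinate. Given $\D_j$, they lie in the same square of $\D_{j+1}$ with probability at least $1-2\cdot2^{q+1-p}=\frac12$. We can thus fix the grids so that the sum of $\beta_{n_j}\phi(\mu(Q),\mu(Q'))$, over all $j$ and all admissible pairs with a common parent, is at least $S/(2p)$.

In each parent, mark one admissible pair of children with the largest value of $\phi$, provided that some such pair has a positive value. A parent contains fewer than $2^{4p}$ pairs, so
\begin{equation}\label{Eqn=Marked}
\sum_{j=0}^J\beta_{n_j}\sum_{\{Q,Q'\}\subset\D_j\text{ marked}}\phi(\mu(Q),\mu(Q'))\geq\frac{S}{2^{4p+1}p}.
\end{equation}

{\bf Step 3.} We prune at random. Retain one square $P\in\D_{J+1}$, chosen with probability $\mu(P)$, and put $\nu(P)=1$. Suppose that $P\in\D_{j+1}$ has been retained. Divide its children into groups: the marked pair, if there is one, and singletons. Choose one group $G$ with probability $\mu(G)/\mu(P)$, where $\mu(G)$ is its total mass. Retain the squares $Q\in G$ and put
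$$\nu(Q)=\nu(P)\frac{\mu(Q)}{\mu(G)}.$$
Squares which are not retained get weight $0$. On reaching $\D_0$ we have defined a probability measure $\nu$ on $E$.

By induction, $\mathbb E\nu(Q)=\mu(Q)$ for every square. For a marked pair $G=\{Q,Q'\}$ with parent $P$, homogeneity of $\phi$ gives
$$\mathbb E\,\phi(\nu(Q),\nu(Q'))=\mathbb E\nu(P)\cdot\frac{\mu(G)}{\mu(P)}\cdot\frac{\phi(\mu(Q),\mu(Q'))}{\mu(G)}=\phi(\mu(Q),\mu(Q')).$$
So for some outcome \eqref{Eqn=Marked} holds with $\nu$ in place of $\mu$.

Let $E'$ be the support of this $\nu$. The retained children of a retained square are either a single square or its marked pair. Hence the sets $v^-=E'\cap Q$, $v^+=E'\cap Q'$, for retained marked pairs $\{Q,Q'\}\subset\D_j$, split $E'$ successively into singletons. With $n(v)=n_j$, condition \eqref{Eqn=Tree} follows from Step 1 and \eqref{Eqn=Admissible}.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{doi bound}]
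Let $E$ have at least two points, let $m=m(E)$, and put $\Gamma=\sup_{f\in\Lambda_\omega(E)}\|T_f^E\|$. Let $z_0,w_0$ be a closest pair and take $f=\omega(|\cdot-z_0|)$. This gives $\Gamma\geq|f^{[1]}(z_0,w_0)|\geq a_m/2$.

Call $n$ \emph{good} if $\omega(2^n)\geq\frac32\omega(2^{n-1})$. If $n$ is not good, then $a_n<\frac34a_{n-1}$. Comparison with geometric series yields
\begin{equation}\label{Eqn=Good}
\sum_{n\leq k,\ n\text{ good}}\omega(2^n)\leq3\omega(2^k),\qquad\sum_{n\geq m,\ n\text{ not good}}a_n\leq4a_m.
\end{equation}
Put $\beta_n=a_n$ for good $n$, and $\beta_n=0$ otherwise. Let $\mu$ be a probability measure on $E$. Apply Lemma \ref{Lem=Prune}, and then Lemma \ref{Lem=Signs} with $b_v=\beta_{n(v)}$. We obtain a Cantor tree on a subset $E'\subset E$ and a function on $E'$ with
$$f=\sum_{v:\ n(v)\text{ good}}\epsilon_v\omega(r_v)\chi_{v^+},\qquad\|T_f^{E'}\|\gtrsim\sum_n\beta_nh_n(\mu).$$

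Let $z\neq w$ be in $E'$ and let $v$ be the smallest node containing both. Only nodes $u\subset v$ which contain $z$ or $w$ contribute to $f(z)-f(w)$. They form two chains, and along each chain the labels $n(u)$ are distinct. By \eqref{Eqn=Good} and \eqref{Eqn=Tree},
$$|f(z)-f(w)|\leq6\omega(r_v)\leq12\omega(|z-w|).$$
So $f/12$ extends to an element of $\Lambda_\omega(E)$, and $\Gamma\gtrsim\sum_n\beta_nh_n(\mu)$. Finally, by \eqref{Eqn=EntropyBounds} and \eqref{Eqn=Good},
$$\sum_na_nh_n(\mu)\leq\sum_n\beta_nh_n(\mu)+4a_m\log81\lesssim\Gamma.$$
Taking the supremum over $\mu$ ends the proof.
\end{proof}

\section{Proof of the main results}

We now pass from finite spectra to arbitrary ones. Let $F\subset\C$ be closed and nonempty, and let $f:F\to\R$ be continuous. The commutator modulus of continuity is
$$\Omega^\flat_{f,F}(\delta)=\sup\{\|[f(N),X]\|:\ \|X\|\leq1,\ \|[N,X]\|\leq\delta\},$$
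where $N$ runs over bounded normal operators with spectrum in $F$. For $F\subset\R$, let $\Omega_{f,F}$ be given by \eqref{Eqn=Modulus} with both spectra in $F$. Reductions of the following kind are due to Aleksandrov and Peller \cite{AP2}, \cite{AP3}. We include the short proof.

\begin{lem}\label{Lem=Discrete}
With $E$ running over the finite $\delta$-separated subsets of $F$, we have
$$\Omega^\flat_{f,F}(\delta)\approx\sup_{z,w\in F,\ |z-w|\leq\delta}|f(z)-f(w)|+\delta\sup_E\|T_f^E\|.$$
If $F\subset\R$, then $\Omega_{f,F}\leq\Omega^\flat_{f,F}\leq3\Omega_{f,F}$.
\end{lem}
\begin{proof}
Let $N,X$ be as above, and let $E$ be a maximal $\delta$-separated subset of ${\rm spec}(N)$. Choose a Borel map $\rho:{\rm spec}(N)\to E$ with $|\rho(z)-z|\leq\delta$, and put $N'=\rho(N)$. Then $\|[N',X]\|\leq3\delta$, so \eqref{Eqn=Commutator} gives
$$\|[f(N),X]\|\leq2\|f(N)-f(N')\|+3\delta\|T_f^E\|.$$
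This proves the upper bound.

For the lower bound, the first term is obtained from $N={\rm diag}(z,w)$ and an off-diagonal matrix unit $X$. For the second, let $N={\rm diag}(z)_{z\in E}$. Choose $V$ with zero diagonal, $\|V\|\leq2$ and $\|T_f^E(V)\|=\|T_f^E\|$. Let $X$ have zero diagonal and off-diagonal entries $V_{zw}/(z-w)$. Then $[N,X]=V$ and $[f(N),X]=T_f^E(V)$, while $\|X\|\lesssim\delta^{-1}$ by Lemma \ref{Lem=BDM}. Now replace $X$ by $c\delta X$ with a small absolute constant $c$.

Let $F\subset\R$. Taking $N=A\oplus B$ and an off-diagonal unit $X$ gives $\Omega_{f,F}\leq\Omega^\flat_{f,F}$. In the other direction, we may assume at the cost of a factor $2$ that the contraction $X$ is self-adjoint. The operator $U=1-2i(\frac12X+i)^{-1}$ is unitary, and for every $Z$,
$$[Z,U]=i(\tfrac12X+i)^{-1}[Z,X](\tfrac12X+i)^{-1}.$$
Hence $\frac45\|[Z,X]\|\leq\|[Z,U]\|\leq\|[Z,X]\|$. It remains to take $A=N$ and $B=UNU^*$.
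\end{proof}

\begin{thm}\label{Thm=Closed}
For every nonempty closed set $F\subset\C$, every modulus of continuity $\omega$ and every $\delta>0$, we have
$$\sup_{f\in\Lambda_\omega(F)}\Omega^\flat_{f,F}(\delta)\approx\sup_{z,w\in F,\ |z-w|\leq\delta}\omega(|z-w|)+\delta\sup_E\En_\omega(E),$$
where $E$ runs over the finite $\delta$-separated subsets of $F$. If $F\subset\R$, the same holds for $\Omega_{f,F}$.
\end{thm}
\begin{proof}
Take the supremum over $f$ in Lemma \ref{Lem=Discrete}. For the first term use the functions $\omega(|\cdot-z|)$. For the second use Theorem \ref{doi bound} and the extension \eqref{Eqn=Extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{final theorem}]
Fix integers $m\leq M$, and let $\mu$ be the uniform measure on $E=2^m\{1,\ldots,K\}$. For fixed $n\geq m$,
$$\lim_{K\to\infty}h_n(\mu)=\log\frac{2^{n-m+2}-1}{2^{n-m+1}-1}>\log2.$$
For large $K$, Theorem \ref{doi bound} therefore provides $f_{m,M}\in\Lambda_\omega(E)$ with $\|T^E_{f_{m,M}}\|\gtrsim\sum_{n=m}^Ma_n$. Subtract its minimum and extend it by \eqref{Eqn=Extension} to a compactly supported function on $\R$.

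Translate these countably many functions, together with their sets $E$, into pairwise disjoint intervals. Let $f$ be half of their sum, so that $f\in\Lambda_\omega(\R)$. If $2^{m-1}<\delta\leq2^m$, then Lemma \ref{Lem=Discrete} and \eqref{Eqn=Star} give
$$\Omega_f(\delta)\gtrsim\delta\sum_{n\geq m}a_n\geq\tfrac12\omega_*(2^m)\geq\tfrac12\omega_*(\delta).$$

For the second assertion, let $m$ and $\delta$ be related in the same way. If $E\subset\C$ is $\delta$-separated, then $m(E)\geq m-1$. By \eqref{Eqn=EntropyBounds} and \eqref{Eqn=Star},
$$\delta\,\En_\omega(E)\lesssim\delta\sum_{n\geq m-1}a_n\leq4\omega_*(\delta).$$
Since $\omega\leq\omega_*$, Theorem \ref{Thm=Closed} with $F=\C$ gives the result.
\end{proof}

\begin{cor}\label{Cor=Holder}
Let $0<\alpha<1$, and let $f$ run over functions with H\"older seminorm of order $\alpha$ at most $1$. The best constants in
$$\|f(A)-f(B)\|\leq C_\alpha\|A-B\|^\alpha,\qquad\|[f(N),X]\|\leq C'_\alpha\|[N,X]\|^\alpha\|X\|^{1-\alpha},$$
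for self-adjoint $A,B$ and normal $N$, satisfy $C_\alpha\approx C'_\alpha\approx(1-\alpha)^{-1}$.
\end{cor}
\begin{proof}
For $\omega(t)=t^\alpha$ we have $\omega_*(\delta)=\delta^\alpha/(1-\alpha)$. Apply Theorem \ref{final theorem}, and note that $C_\alpha\leq C'_\alpha$ by Lemma \ref{Lem=Discrete}.
\end{proof}

\begin{cor}\label{Cor=Entropy}
Let $F\subset\C$ be compact and let $0<\delta\leq\diam F$. Let $\mathcal N(F,\delta)$ be the largest cardinality of a $\delta$-separated subset of $F$. With $f$ running over $1$-Lipschitz functions, we have
$$\sup_f\Omega^\flat_{f,F}(\delta)\approx\delta\log\mathcal N(F,\delta).$$
\end{cor}
\begin{proof}
By \eqref{Eqn=Telescope}, $\sum_nh_n(\mu)$ is the Shannon entropy of $\mu$. So $\En_\omega(E)=\log\#E$ for $\omega(t)=t$. Apply Theorem \ref{Thm=Closed} and use $\mathcal N(F,\delta)\geq2$.
\end{proof}

For smooth examples we use the standard Cantor sets
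$$E_{i,l}=\Big\{\sum_{j=i}^l\sigma_jR^j:\ \sigma_j\in\{0,1\}\Big\},\qquad R=2^q,\quad i\leq l.$$
A node $v$ with $r_v=R^j$ is obtained by fixing $\sigma_{j+1},\ldots,\sigma_l$, and $v^+$ is its part with $\sigma_j=1$. This is a Cantor tree. For the uniform measure, the nodes of each scale contribute $\log2$ to $\sum_v\phi_v$. So for any numbers $b_j\geq0$, Lemma \ref{Lem=Signs} gives signs such that
\begin{equation}\label{Eqn=Standard}
u=\sum_{j=i}^lb_jR^j\sum_{r_v=R^j}\epsilon_v\chi_{v^+}\quad\text{satisfies}\quad\|T_u^{E_{i,l}}\|\gtrsim\sum_{j=i}^lb_j.
\end{equation}
Put $x_v=\min v^+$, and fix $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi=1$ on $[-\frac14,\frac14]$.

\begin{lem}\label{Lem=Supports}
Let $J_v=\{x:|x-x_v|\leq r_v/2\}$ and $S_v=\{x\in J_v:|x-x_v|\geq r_v/4\}$. Then $J_v\cap E_{i,l}=v^+\subset[x_v,x_v+r_v/8]$. The intervals $J_v$ of any one scale are pairwise disjoint, and all the sets $S_v$ are pairwise disjoint.
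\end{lem}
\begin{proof}
We have $\diam v^\pm\leq r_v/8$ and $v^-=v^+-r_v$. By \eqref{Eqn=Outside}, points of $E_{i,l}\setminus v$ are at distance at least $2r_v$ from $v$. This gives the first two assertions. It also shows that $r_v/8\leq\dist(x,E_{i,l})\leq r_v/2$ on $S_v$. As $R\geq16$, these ranges are disjoint for different scales.
\end{proof}

\begin{cor}\label{Cor=Dini}
Every $f\in C^1[0,1]$ with $f'\in\Lambda_\omega([0,1])$ is operator Lipschitz on $[0,1]$ if and only if $\int_0^1\omega(t)\frac{dt}t<\infty$.
\end{cor}
\begin{proof}
Sufficiency is known: under the Dini condition $f$ extends to a function in $B^1_{\infty,1}$, and such functions are operator Lipschitz \cite{Peller85}.

Suppose that the integral diverges. Apply \eqref{Eqn=Standard} on $E_{i,-1}\subset[0,1]$ with $b_j=\omega(R^j)$, and put
$$f_i(x)=\sum_v\epsilon_v\,\omega(r_v)r_v\,\psi\Big(\frac{x-x_v}{r_v}\Big).$$
By Lemma \ref{Lem=Supports}, $f_i=u$ on $E_{i,-1}$ and the derivatives of the summands have disjoint supports. The increment of each derivative over a distance $t$ is $\lesssim\omega(r_v)\min(1,t/r_v)\lesssim\omega(t)$. Also $f_i(0)=f_i'(0)=0$.

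Thus the $f_i$ are bounded in the Banach space $C^{1,\omega}[0,1]$, whereas $\|T_{f_i}^{E_{i,-1}}\|\to\infty$ as $i\to-\infty$. By the uniform boundedness principle, some $f$ in the unit ball of this space has $\sup_i\|T_f^{E_{i,-1}}\|=\infty$. By Lemma \ref{Lem=Discrete}, $\Omega_{f,[0,1]}(\delta)/\delta$ is unbounded.
\end{proof}

\appendix

\section{Differences of higher order}

Let $k\geq1$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$ and $\omega(2t)\leq2^k\omega(t)$. In this appendix constants may depend on $k$. Put
$$\Delta_K^kf(A)=\sum_{j=0}^k(-1)^{k-j}\binom kjf(A+jK),\qquad\omega_{*,k}(\delta)=\delta^k\int_\delta^\infty\frac{\omega(t)}{t^{k+1}}\,dt.$$
It is shown in \cite{AP1} that the scalar condition
\begin{equation}\label{Eqn=Scalar}
|\Delta_t^kf(x)|\leq\omega(t),\quad x\in\R,\ t>0,
\end{equation}
implies $\|\Delta_K^kf(A)\|\lesssim\omega_{*,k}(\|K\|)$ for continuous $f$ and self-adjoint $A,K$.

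\begin{thm}\label{Thm=Higher}
There exists $f\in C^\infty(\R)$ satisfying \eqref{Eqn=Scalar} such that
$$\sup_{A,\ \|K\|\leq\delta}\|\Delta_K^kf(A)\|\gtrsim\omega_{*,k}(\delta),\quad\delta>0,$$
where $A$ and $K$ run over self-adjoint matrices.
\end{thm}
\begin{proof}
It suffices to consider $\delta=R^i$, $i\in\Z$. The sequence $\alpha_j=\omega(R^j)R^{-jk}$ is nonincreasing, and $\omega_{*,k}(\delta)\lesssim\delta^k\sum_{j\geq i}\alpha_j$. Put $b_j=\alpha_j$ if $\omega(R^j)\geq2\omega(R^{j-1})$, and $b_j=0$ otherwise. As in \eqref{Eqn=Good},
\begin{equation}\label{Eqn=GoodK}
\sum_{R^j\leq t}b_jR^{jk}\leq2\omega(t),\qquad\sum_{j\geq i}(\alpha_j-b_j)\leq2\alpha_i.
\end{equation}

{\bf Step 1.} Fix $l\geq i$ and take the signs from \eqref{Eqn=Standard}. With $\Psi(x)=\psi(x)x^{k-1}/(k-1)!$, put
$$g=\sum_{j=i}^lg_j,\qquad g_j(x)=b_jR^{jk}\sum_{r_v=R^j}\epsilon_v\Psi\Big(\frac{x-x_v}{r_v}\Big).$$
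By Lemma \ref{Lem=Supports}, $g^{(k-1)}=u$ and $g^{(k)}=0$ on $E_{i,l}$, and $\|g_j^{(s)}\|_\infty\lesssim b_jR^{j(k-s)}$ for $0\leq s\leq k+2$.

Let $t>0$. By \eqref{Eqn=GoodK}, the sum of the $g_j$ with $R^j\leq t$ is $\lesssim\omega(t)$ in absolute value. The $k$-th derivatives of the other summands are supported in the disjoint sets $S_v$, so their sum is $\lesssim\omega(t)t^{-k}$ in absolute value. Hence $g$ satisfies \eqref{Eqn=Scalar} up to a constant.

{\bf Step 2.} Let $A={\rm diag}(x)_{x\in E_{i,l}}$, and let $P(K)$ be the $k$-th derivative of $t\mapsto g(A+tK)$ at $0$. This is a homogeneous polynomial of degree $k$ in $K$. For self-adjoint $V$, the coefficient of $s$ in $P(1+sV)$ is
$$k\,\frac d{ds}\Big|_{s=0}g^{(k-1)}(A+sV)=k\,T_u^{E_{i,l}}(V).$$
The coefficients of a polynomial of degree $k$ are controlled by its maximum on $[-1,1]$. So \eqref{Eqn=Standard} gives $\sup_{\|K\|\leq\delta}\|P(K)\|\gtrsim\delta^k\sum_{j=i}^lb_j$.

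By \cite{Peller06}, the derivative of order $k+1$ of $t\mapsto g(A+tK)$ has norm $\lesssim\|g\|_{B^{k+1}_{\infty,1}}\|K\|^{k+1}$, where the Besov seminorm is the homogeneous one. Splitting the Littlewood--Paley sum at the frequency $R^{-j}$ shows that
$$\|g_j\|_{B^{k+1}_{\infty,1}}\lesssim R^{-j}\|g_j^{(k)}\|_\infty+R^j\|g_j^{(k+2)}\|_\infty\lesssim\alpha_jR^{-j}.$$
Thus $\|g\|_{B^{k+1}_{\infty,1}}\lesssim\alpha_i/\delta$. By Taylor's formula, $\|\Delta_K^kg(A)-P(K)\|\lesssim\omega(\delta)$ for $\|K\|\leq\delta$. Together with \eqref{Eqn=GoodK} this yields
\begin{equation}\label{Eqn=HigherLower}
\sup_{\|K\|\leq\delta}\|\Delta_K^kg(A)\|+\omega(\delta)\gtrsim\delta^k\sum_{j=i}^l\alpha_j.
\end{equation}

{\bf Step 3.} The function $\omega(\delta)\psi(\cdot/\delta)$ also satisfies \eqref{Eqn=Scalar} up to a constant, and its $k$-th difference at $0$ with step $\delta$ is $\pm\omega(\delta)$. As $i$ and $l$ vary, these bumps and the functions $g$ form a countable family. Each member has compact support and is tested on matrices with spectra in a bounded interval.

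Translate the members, with these intervals, into disjoint intervals tending to infinity, and let $f$ be a small multiple of their sum. A scalar difference of order $k$ involves at most $k+1$ members, so \eqref{Eqn=Scalar} holds. Both terms on the left of \eqref{Eqn=HigherLower} are dominated by the supremum in the statement. Letting $l\to\infty$ proves the theorem.
\end{proof}

\end{document}
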